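# Large-data well-posedness of the skew mean curvature flow half a derivative above scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the skew mean curvature flow of $d$-dimensional submanifolds of $\mathbb R^{d+2}$, $d\ge2$, is locally well-posed for arbitrarily large data with second fundamental form in $H^s$, $s>\frac{d-1}{2}$. This lowers the large-data threshold $s>\frac d2$ of Huang and Tataru by half a derivative and admits data of unbounded curvature. The result holds on $\mathbb R^d$ and on every closed oriented manifold, needs no nontrapping condition, and includes unconditional uniqueness. We also show that the spacetime curvature bound in the theorem fails for every $s<\frac{d-1}2$.

## 1. Introduction

Let $M$ be a connected oriented manifold of dimension $d\ge 2$ without boundary. For an immersion $F:M\to\mathbb R^{d+2}$, let $g$ be the induced metric, $\Lambda$ the second fundamental form, $H=\operatorname{tr}_g\Lambda$, and $J$ the positive rotation by $\pi/2$ in the normal planes. The skew mean curvature flow is
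$$(\partial_tF)^\perp=JH. \tag{1.1}$$
We measure regularity by $\Lambda\in H^s$, so that $F$ has $\sigma=s+2$ derivatives. The scaling exponent is $s=\frac d2-1$.

### Previous results

**Large data.** For smooth closed submanifolds, Song and Sun [SS] proved local existence when $d=2$, and Song [So] proved existence and uniqueness for all $d$. Li [Li] treated regular data on $\mathbb R^d$. To our knowledge, the best large-data result is that of Huang and Tataru [HT, Theorems 1.3 and 1.4]. They prove local well-posedness on $M=\mathbb R^d$ for $s>\frac d2$, and uniqueness among uniformly $C^2$ solutions. All these results require $\Lambda\in L^\infty$.

**Small data.** Small perturbations of a plane are globally well-posed in the critical space $\dot B^{d/2-1}_{2,1}$. This is due to Lai, Shao, Zhang and Zhou [LSZZ] for $d\ge5$, and to Shao, Zhang and Zhou [SZZ] for $d\ge3$. For general cubic quasilinear Schrödinger equations with metric $g(u,\partial u)$, Ifrim and Tataru [IT] proved small-data well-posedness for $\sigma>\frac{d+3}2$. They conjectured the same range for large nontrapping data.

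We reach this range for (1.1) with neither smallness nor nontrapping. We do not lower the small-data thresholds.

### Results

A *reference immersion* is a smooth immersion $\Phi:M\to\mathbb R^{d+2}$ whose metric $\bar g$ is complete and whose second fundamental form satisfies
$$\beta_k:=\|\bar\nabla^k\bar\Lambda\|_{L^2}+\|\bar\nabla^k\bar\Lambda\|_{L^\infty}<\infty\qquad(k\ge0).$$
Bars always refer to $\Phi$. Let $E$ be its normal bundle and $\kappa=\|\bar\Lambda\|_{L^\infty}$. Throughout,
$$r=\tfrac{d+3}{2},\qquad D^\sigma(R,\rho)=\{u\in H^\sigma(M;E):\ \|u\|_{H^\sigma}\le R,\ \kappa\|u\|_{L^\infty}\le\rho\},\quad 0<\rho<1 .$$

For $u\in D^r(R,\rho)$, the normal graph $F=\Phi+u$ is an immersion. Orthogonal projection gives an isomorphism $\pi=\pi_u$ from $E$ onto the normal bundle of $F$ (see §2). Equation (1.1) becomes
$$\partial_tu=G(u):=\pi^{-1}JH. \tag{1.2}$$

**Theorem 1.** Let $\sigma>\frac{d+3}2$, $R>0$ and $0<\rho<1$. There are $T>0$, $C$ and $\rho'<1$, depending only on $d,\sigma,R,\rho$ and bounds for the $\beta_k$, with the following properties.

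(a) Every $u_0\in D^\sigma(R,\rho)$ is the initial value of a solution $u\in C([-T,T];H^\sigma)$ of (1.2). It takes values in $D^\sigma(C,\rho')$ and satisfies
$$\int_{-T}^T\|\Lambda(t)\|_{L^\infty}^2\,dt\le C. \tag{1.3}$$

(b) On any interval $I\ni0$ there is at most one solution $u\in L^\infty(I;H^\sigma)$ with $\kappa\|u\|_{L^\infty(I\times M)}<1$ and $u(0)=u_0$. The bound (1.3) is not assumed here.

(c) The map $u_0\mapsto u$ is continuous from $D^\sigma(R,\rho)$ to $C([-T,T];H^\sigma)$, and $\|u-\tilde u\|_{L^\infty L^2}\le C\|u_0-\tilde u_0\|_{L^2}$.

(d) If also $u_0\in H^{\sigma'}$ with $\sigma'>\sigma$, then $u\in C([-T,T];H^{\sigma'})$.

The graph form is no restriction on the data.

**Theorem 2.** Let $(M,g_*)$ be Euclidean $\mathbb R^d$ or a closed oriented Riemannian manifold, with connection $D$. Let $s>\frac{d-1}2$, and let $F_0$ be an immersion with
$$c_0g_*\le g_0\le c_0^{-1}g_*,\qquad \|D^2F_0\|_{H^s}\le R_0. \tag{1.4}$$
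Then $F_0=(\Phi+u_0)\circ\psi$ for a reference immersion $\Phi$, a diffeomorphism $\psi$, and some $u_0\in D^{s+2}(R,\frac12)$. The numbers $R$ and $\beta_k$ are bounded in terms of $(M,g_*),s,c_0,R_0$ and $k$. The same $\Phi$ works on an $H^{s+2}$ neighbourhood of $F_0$, on which $u_0\in H^{s+2}$ varies continuously.

Consequently (1.1) is locally well-posed in the sense of Theorem 1, for a time depending only on $(M,g_*),s,c_0,R_0$. Any solution of (1.1) with $F(0)=F_0$ and $F-F_0\in C_tH^{s+2}\cap C^1_tL^2$ is, for small $t$, a reparametrization of this one.

The hypotheses of [HT, Theorem 1.4] imply (1.4) with $s>\frac d2$, by [HT, Lemma 5.2]. So Theorem 2 covers all data treated there.

**Theorem 3.** Let $\Phi$ be the unit sphere $S^d\subset\mathbb R^{d+1}\times\{0\}$. There are smooth solutions $u^{(n)}$ of (1.2) on a fixed interval $[0,T_0]$ such that $u^{(n)}(0)\to0$ in $H^\sigma$ for every $\sigma<\frac{d+3}2$, while
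$$\int_0^T\|\Lambda^{(n)}(t)\|^2_{L^\infty}dt\to\infty\qquad\text{for every }T\in(0,T_0].$$

Thus the range in Theorem 1 is optimal for (1.3), up to the endpoint. We do not claim ill-posedness below it.

### Method

The known energy estimates for (1.1) and its linearization [SS, So, HT] are controlled by $\int\|\Lambda\|_\infty^2dt$. The new step is a Strichartz estimate for the linearized flow, controlled by essentially the same quantity (Proposition 5.2).

When points move normally, both the intrinsic curvature and $\partial_tg$ are $O(|\Lambda|^2)$. At frequency $N$ we cut time into $O(N)$ intervals with $\int\|\Lambda\|_\infty^2\le N^{-1}$. On each interval we freeze the geometry at a time when the curvature is smallest. We apply the resulting estimate to the derivative of a family of regularized solutions with respect to the regularization parameter.

Frequency-dependent time intervals are used in [Ta, BGT], and families of regularized solutions in [HT]. The limiting argument is the frequency-envelope form of the Bona–Smith method; see [ABITZ]. The uniqueness proof adapts Bressan's semigroup argument [Br].

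## 2. Normal graphs

We use the following fact several times.

> **(BG)** A complete immersion with $|\Lambda|\le K$ has sectional curvatures bounded by $K^2$ and injectivity radius at least $1/K$.

The first claim is the Gauss equation. A geodesic is a space curve of curvature at most $K$, so a geodesic loop has length at least $\pi/K$. Klingenberg's lemma gives the second claim.

Hence $(M,\bar g)$ and $E$ have bounded geometry. The norms $\|f\|_{H^\tau}=\|(1-\bar\Delta)^{\tau/2}f\|_2$ are equivalent to $\ell^2$ sums of local Euclidean Sobolev norms [GS]. The usual embedding, product and interpolation inequalities therefore hold. In particular, mollifying at scale $1/N$ in charts gives
$$\|f\|_{C^i}\lesssim N^{i+d/q}\|f\|_{L^q}+N^{i-k}\|f\|_{C^k}\qquad(N\ge1,\ 0\le i<k,\ 2\le q\le\infty). \tag{2.1}$$
We write $H^\infty=\bigcap_kH^k$.

**Lemma 2.1.** Let $\|U\|_{H^{r-1}}\le R$ and let $m>r-1$ be an integer. Suppose $n\ge1$, $1\le j_i\le m-1$ and $j_1+\dots+j_n\le m$. Then, for some $\theta<1$,
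$$\big\||\bar\nabla^{j_1}U|\cdots|\bar\nabla^{j_n}U|\big\|_2\lesssim_R(1+\|U\|_{H^m})^\theta .$$

*Proof.* Put $m'=\sum j_i$. Apply Hölder's inequality with exponents $2m'/j_i$, then Sobolev embedding. This bounds the left side by $C\prod\|U\|_{H^{\tau_i}}$, where
$$\tau_i=j_i+\tfrac d2\big(1-\tfrac{j_i}m\big)<\tfrac{j_i}m\,m+\big(1-\tfrac{j_i}m\big)(r-1).$$
Interpolation between $H^{r-1}$ and $H^m$ gives $\|U\|_{H^{\tau_i}}\lesssim(1+\|U\|_{H^m})^{\theta_i}$ with $\theta_i<j_i/m$. ∎

Let $u\in D^r(R,\rho)$, $F=\Phi+u$ and $U=(u,\bar\nabla u)$. Since $H^r\subset C^1$, $U$ is bounded. With $\mathsf S_u$ the shape operator of $\Phi$,
$$dF(X)=d\Phi(X-\mathsf S_uX)+\bar\nabla_Xu,\qquad |\mathsf S_u|\le\rho .$$
So $g$ is comparable to $\bar g$, the planes $dF(TM)$ are uniformly transversal to $E$, and $\pi^{-1}$ is bounded.

Let $c(U)$ denote any tensor that is a universal smooth function of $U$ and finitely many $\bar\nabla^j\bar\Lambda$, defined where $|\mathsf S_u|<1$. It is bounded in terms of $R,\rho$ and the $\beta_k$. Its covariant derivative has the form $c(U)+c(U)\bar\nabla U$. The tensors $g^{\pm1}$ and the normal projection are of this type.

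Write $\nabla$ for the connections induced by $F$. Since $\Lambda=(\bar\nabla^2F)^\perp$, we have, for $E$-valued tensors $Y$,
$$\Lambda=\pi\big(\bar\nabla^2u+c(U)\big),\qquad \nabla(\pi Y)=\pi\big(\bar\nabla Y+c(U)Y+c(U)\,\bar\nabla U\,Y\big). \tag{2.2}$$

**Lemma 2.2.** The following hold on $D^r(R,\rho)$, with $u\in H^\infty$ in (i) and (ii).

(i) $1+\|\Lambda\|_\infty\approx1+\|u\|_{C^2}$, and $\|\nabla^i\Lambda\|_\infty\lesssim1+\|u\|_{C^{2+i}}$ for $i=1,2$.

(ii) $1+\|\nabla^{k-2}\Lambda\|_2\approx_k1+\|u\|_{H^k}$ for integers $k>r$.

(iii) $\|G(u)\|_2\lesssim1$ and $\|G(u)-G(v)\|_2\lesssim\|u-v\|_{H^r}$.

*Proof.* Induction using (2.2) gives
$$\pi^{-1}\nabla^\ell\Lambda=\bar\nabla^{\ell+2}u+c_\ell(U)+\sum c(U)\,\bar\nabla^{j_1}U\cdots\bar\nabla^{j_n}U,$$
where $n\ge1$, $1\le j_i\le\ell$ and $\sum j_i\le\ell+1$. Taking $u=0$ shows $c_\ell(0)=\bar\nabla^\ell\bar\Lambda$. Hence $|c_\ell(U)|\lesssim|\bar\nabla^\ell\bar\Lambda|+|U|$.

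Part (i) follows from the interpolation inequalities for $C^j$ norms. For (ii), take $\ell=k-2$. By Lemma 2.1 the sum is $O((1+\|u\|_{H^k})^\theta)$ in $L^2$, and Young's inequality absorbs it. Part (iii) follows from (2.2) and $H^r\subset H^2\cap C^1$. ∎

## 3. Energy estimates

For $0\le\varepsilon\le1$ consider the regularization used in [SS]:
$$\partial_tu=G_\varepsilon(u):=\pi^{-1}(J+\varepsilon)H. \tag{3.1}$$
A *smooth solution* is a solution $u\in C^\infty([0,T];H^\infty)$ with $\kappa\|u\|_{L^\infty_{t,x}}<1$.

The tangential velocity of a smooth solution is bounded, as are all its derivatives. Integrating it gives diffeomorphisms $\phi_t$ such that $F=(\Phi+u)\circ\phi_t$ satisfies $\partial_tF=V:=(J+\varepsilon)H$. We call this the *normal parametrization*. It leaves all intrinsic norms unchanged.

Let $D_t$ be the normal time derivative and $\Delta=g^{ij}\nabla_i\nabla_j$. Let $*$ denote contractions using the metrics and $J$. The tensor $J$ is parallel in space and time. For any normal velocity $V$, the standard variation formulas are
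$$\begin{gathered}\partial_tg_{ij}=-2\langle V,\Lambda_{ij}\rangle,\qquad D_t\Lambda_{ij}=\nabla_i\nabla_jV-\langle V,\Lambda_{jk}\rangle\Lambda_i^k,\\ D_tH=\Delta V+\langle V,\Lambda_{ij}\rangle\Lambda^{ij},\qquad [D_t,\nabla]Y=(\nabla V*\Lambda+V*\nabla\Lambda)*Y .\end{gathered} \tag{3.2}$$
The tangent and normal curvatures have the form $\Lambda*\Lambda$, and Simons' identity reads $\nabla^2H=\Delta\Lambda+\Lambda*\Lambda*\Lambda$. Thus $Y=\Lambda$ satisfies
$$D_tY=(J+\varepsilon)\Delta Y+\Lambda*\Lambda*Y+f \tag{3.3}$$
with $f=0$.

For any solution of (3.3), commuting derivatives gives
$$D_t\nabla^kY=(J+\varepsilon)\Delta\nabla^kY+\sum_{a+b+c=k}\nabla^a\Lambda*\nabla^b\Lambda*\nabla^cY+\nabla^kf .$$
The metric is complete and all tensors considered lie in $H^\infty$, so we may integrate by parts. Since $J$ is skew and parallel,
$$\frac d{dt}\|\nabla^kY\|_2\le C_k\sum_{a+b+c=k}\big\||\nabla^a\Lambda||\nabla^b\Lambda||\nabla^cY|\big\|_2+\|\nabla^kf\|_2. \tag{3.4}$$

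Hamilton's inequality [Ha, Corollary 12.6] states that
$$\|\nabla^a\Lambda\|_{2k/a}\le C(d,k)\|\Lambda\|_\infty^{1-a/k}\|\nabla^k\Lambda\|_2^{a/k}.$$
Its proof uses only integration by parts, so it applies here. Hence $\frac d{dt}\|\nabla^k\Lambda\|_2\le C_k\|\Lambda\|_\infty^2\|\nabla^k\Lambda\|_2$. Combining this with Lemma 2.2 gives the following.

**Lemma 3.1.** Let $u$ be a smooth solution of (3.1) on $[0,T]$, $T\le1$, with values in $D^r(R,\rho)$ and $\|u\|_{L^2C^2}\le A$. Then for integers $k>r$,
$$\|u\|_{L^\infty H^k}\le C(k,R,\rho,A)\,(1+\|u(0)\|_{H^k}),$$
uniformly in $\varepsilon$.

The next lemma is the graph form of [HT, Lemma 4.1].

**Lemma 3.2.** Let $u$ be a smooth solution of (1.2), let $w\in C^\infty_tH^\infty$, and put $\omega=(\pi w)\circ\phi_t$. Then
$$\big(\pi(\partial_tw-G'(u)w)\big)\circ\phi_t=D_t\omega-J\big(\Delta\omega+\langle\omega,\Lambda_{ij}\rangle\Lambda^{ij}\big). \tag{3.5}$$

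*Proof.* Let $\mathcal R(F)=(\partial_tF)^\perp-JH$. This operator commutes with time-dependent orientation-preserving reparametrizations, and $\mathcal R(\Phi+v)=\pi_v(\partial_tv-G(v))$. Since $\mathcal R(F)=0$, the left side of (3.5) equals $\mathcal R'(F)(w\circ\phi_t)$. For the same reason, $\mathcal R'(F)$ annihilates tangential fields.

It remains to compute $\mathcal R'(F)\omega$. For $F^\theta=F+\theta\omega$, write $\partial_tF^\theta=V^\theta+dF^\theta(W^\theta)$ with $V^\theta$ normal. Here $W^0=0$. Differentiating at $\theta=0$ and taking normal parts gives $D_\theta V=D_t\omega$. Finally, (3.2) gives $D_\theta(JH)=J(\Delta\omega+\langle\omega,\Lambda_{ij}\rangle\Lambda^{ij})$. ∎

So (3.4) applies to $\omega$. Under the hypotheses of Lemma 3.1 with $\varepsilon=0$, solutions of $\partial_tw=G'(u)w$ satisfy
$$\|w\|_{L^\infty L^2}\le C(R,\rho,A)\|w(0)\|_2. \tag{3.6}$$
For arbitrary $w$ and every integer $m\geq 0$ we also get
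$$\|w\|_{L^\infty H^m}\le C\big(\|w(0)\|_{H^m}+\|\partial_tw-G'(u)w\|_{L^1H^m}\big), \tag{3.7}$$
where this constant may depend on high Sobolev norms of $u$.

## 4. Smooth solutions

Fix $k_0=d+5$.

**Lemma 4.1.** Let $f\in H^\infty$ with $\kappa\|f\|_\infty\le\rho<1$. Then (1.2) has a smooth solution with data $f$ on $[0,\tau]$, where $\tau$ depends only on $\rho$ and $\|f\|_{H^{k_0}}$. For $k\ge k_0$, its $H^k$ norm is bounded in terms of $\rho$ and $\|f\|_{H^k}$.

*Proof.* Let $\varepsilon>0$. By (2.2),
$$G_\varepsilon(u)=(\tilde J+\varepsilon)g^{ij}\bar\nabla^2_{ij}u+c(U),\qquad c(0)\in H^\infty,$$
where $\tilde J=\pi^{-1}J\pi$ is skew for the fibre metric $|\pi\,\cdot\,|^2$. Thus (3.1) is uniformly parabolic. It has a smooth solution for a time depending only on $\varepsilon,\rho,\|f\|_{H^{k_0}}$.

We recall the standard construction (cf. [Tay, Chapter 15]). Freeze the coefficients at the previous iterate $v$ and put $e_k=\sum_{j\le k}\|\pi_v\bar\nabla^ju\|_2^2$. Integration by parts and Moser's inequalities give
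$$e_k'+c\varepsilon\|u\|_{H^{k+1}}^2\le C(1+e_k+\|v\|_{H^k}^2).$$
Here $C$ depends only on $k,\varepsilon,\rho$ and bounds for $\|u\|_{C^2},\|v\|_{C^2},\|\partial_tv\|_{C^1}$. The iterates are therefore bounded in every $H^k$ on a common interval. The same computation for differences, with $k=1$, gives convergence in $L^\infty H^1$.

Now fix $\delta>0$ so small that $\|u-f\|_{H^{k_0-1}}\le\delta$ implies $\kappa\|u\|_\infty\le\frac{1+\rho}2$. While this inequality holds and $t\le1$, Lemma 3.1 bounds every $\|u\|_{H^k}$ uniformly in $\varepsilon$. Also $\|\partial_tu\|_2\lesssim1$, so interpolation gives $\|u(t)-f\|_{H^{k_0-1}}\lesssim t^{1/k_0}$.

Hence the solutions exist on an interval independent of $\varepsilon$, with uniform Sobolev bounds for all space and time derivatives. The Arzelà–Ascoli theorem on compact sets and Fatou's lemma give a smooth solution as $\varepsilon\to0$. ∎

**Lemma 4.2.** Smooth solutions of (1.2) are determined by their data. Suppose further that $u^\theta$, $0\le\theta\le1$, are smooth solutions on $[0,T]$ with data $f+\theta f_1$, bounded in every $L^\infty H^k$, with $\kappa\|u^\theta\|_\infty\le\rho<1$. Then $\theta\mapsto u^\theta$ is Lipschitz and differentiable in every $C([0,T];H^m)$. Its derivative solves $\partial_tw=G'(u^\theta)w$, $w(0)=f_1$.

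*Proof.* Let $u$ and $u+z$ be smooth solutions, and let $m>d/2$. Taylor's formula gives
$$\|\partial_tz-G'(u)z\|_{H^m}\lesssim\|z\|_{H^{m+2}}^2\le\|z\|_{H^m}\|z\|_{H^{m+4}} .$$
By (3.7) and Gronwall's inequality, $\|z\|_{L^\infty H^m}\lesssim\|z(0)\|_{H^m}$. This proves uniqueness and the Lipschitz property.

The quotients $(u^{\theta+\delta}-u^\theta)/\delta$ therefore solve the linearized equation with data $f_1$ and a source that is $O(\delta)$ in every $H^m$. By (3.7) they converge as $\delta\to0$. ∎

## 5. The Strichartz estimate

Fix $0<\eta<1$ and exponents with
$$2<p<\infty,\qquad \frac2p+\frac dq=\frac d2 .$$
We use the following result of Blair, Smith and Sogge [BSS, Theorem 2.1].

> Let $\mu$ be large. Let $a^{ij}(x)$ be real and symmetric on $\mathbb R^d$, with $\|a-I\|_{C^2}$ sufficiently small and $\hat a$ supported in $|\xi|\le\mu^{1/2}$. If $v$ has spatial frequencies in $\mu/4\le|\xi|\le4\mu$, then on a time interval of length $\mu^{-1}$,
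> $$\|v\|_{L^pL^q}\lesssim\|v\|_{L^\infty L^2}+\|(i\partial_t+a^{ij}\partial_i\partial_j)v\|_{L^1L^2}. \tag{5.1}$$

If $P$ is a smooth dyadic Fourier cutoff, Schur's test bounds $\partial[a,P]$ and $[a,P]\partial$ on $L^2$ by $C\|\partial a\|_\infty$.

It follows that (5.1) also holds on shorter intervals when $v$ has frequencies in $[\mu/2,2\mu]$. To see this, extend $v$ past the right endpoint $t_1$ by $\tilde P\exp(i(t-t_1)\partial_ja^{jk}\partial_k)v(t_1)$. Here $\tilde P=1$ on $[\mu/2,2\mu]$ and is supported in $[\mu/4,4\mu]$. By conservation of mass and energy, the added source is $O(\mu\|v(t_1)\|_2)$ in $L^\infty L^2$.

**Lemma 5.1.** There is $c_1>0$ with the following property. Let $a^{ij}(x)$ be real and symmetric with $\|a-I\|_{C^{1,1-\eta}(\mathbb R^d)}\le c_1$, and let $N\ge1$. Then on any time interval of length at most $1/N$,
$$\|v\|_{L^pL^q}\lesssim N^\eta\Big(\|v\|_{L^\infty L^2}+N^{-2}\|v\|_{L^\infty H^2}+\|(i\partial_t+a^{ij}\partial_i\partial_j)v\|_{L^1L^2}\Big).$$

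*Proof.* Call the bracket $X$, and note that $\|v\|_{L^\infty H^1}\lesssim NX$. Let $v_\lambda=P_\lambda v$ be the Littlewood–Paley pieces. Bernstein's inequality handles $\lambda\lesssim1$. It also gives $\|v_\lambda\|_q\lesssim\lambda^{2/p}\|v_\lambda\|_2\lesssim\lambda^{-1}\|v\|_{H^2}$, so the frequencies $\lambda>N^2$ contribute $O(X)$.

For the remaining $\lambda$, let $a_\lambda$ be a smooth truncation of $a$ to $|\xi|\le\lambda^{1/2}$, and put $L=\lambda^{\eta/4}$. Then
$$\|\partial^2a_\lambda\|_\infty\lesssim c_1L^2,\qquad\|a-a_\lambda\|_\infty\lesssim L^2\lambda^{-1}.$$
The second bound and the commutator estimate give
$$\|(i\partial_t+a_\lambda^{ij}\partial_i\partial_j)v_\lambda\|_{L^1L^2}\lesssim X+N^{-1}L^2\|v\|_{L^\infty H^1}\lesssim L^2X .$$

In the variables $(L^2t,Lx)$, the coefficients $a_\lambda$ satisfy the hypotheses of (5.1) with $\mu=\lambda/L$. Since (5.1) is scale invariant, it holds for $a_\lambda$ and $v_\lambda$ on intervals of length at most $(\lambda L)^{-1}$. Our interval splits into at most $1+\lambda L/N$ of these. Therefore
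$$\|v_\lambda\|_{L^pL^q}\lesssim(1+\lambda L/N)\|v_\lambda\|_{L^\infty L^2}+L^2X\lesssim\lambda^{\eta/2}X .$$
Sum over dyadic $\lambda\le N^2$. ∎

For $N\ge1$ define the intrinsic quantities
$$\|\omega\|_{2,N}=\sum_{i=0}^2N^{-i}\|\nabla^i\omega\|_2,\qquad b(t)=1+\sum_{i=0}^2N^{-i}\|\nabla^i\Lambda(t)\|_\infty .$$

**Proposition 5.2.** Let $u$ be a smooth solution of (1.2) with $\int_0^Tb^2dt\le\Theta$. Let $w\in C^\infty_tH^\infty$ solve $\partial_tw=G'(u)w$, and put $\omega=(\pi w)\circ\phi_t$. Then
$$\|\omega\|_{L^p([0,T];L^q)}\le C(d,p,\eta,\Theta)\,N^{\frac1p+\eta}\,\|\omega(0)\|_{2,N}.$$

*Proof.* We work in the normal parametrization. By (3.4) and (3.5), $\frac d{dt}\|\omega\|_{2,N}\lesssim b^2\|\omega\|_{2,N}$. Hence
$$X:=\sup_t\|\omega(t)\|_{2,N}\lesssim\|\omega(0)\|_{2,N}.$$

*Step 1: partition and rescaling.* Let $K_0\ge1$ be a large constant, chosen in Step 3. Divide $[0,T]$ into at most $1+K_0^2\Theta N$ intervals $I$ with $\int_Ib^2\le K_0^{-2}N^{-1}$. It suffices to prove
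$$\|\omega\|_{L^p(I;L^q)}\lesssim N^\eta X \tag{5.2}$$
on each interval, and then to sum $p$-th powers.

Let $t_0$ minimize $b$ on $I$, and put $K=K_0b(t_0)\ge1$. Then $K^2|I|\le N^{-1}$. Multiply lengths by $K$, times by $K^2$, and $\omega$ by $K^{-d/2}$. This preserves the geometric equations and the left side of (5.2), and does not increase $X$. Writing $b$ for the rescaled function $b/K$, we now have
$$|I|\le\frac1N,\qquad\int_Ib^2\le\frac1N,\qquad\|\nabla^i\Lambda\|_\infty\le N^ib\ \ (i\le2),\qquad b(t_0)=\frac1{K_0}. \tag{5.3}$$

*Step 2: freezing the geometry.* Identify the normal bundles at different times by $D_t$-parallel transport. This is isometric, commutes with $J$, and turns $D_t$ into $\partial_t$. A superscript $0$ refers to time $t_0$.

The normal connection is $\nabla^0+B\otimes J$ for a real one-form $B(t)$. Let $\Xi(t)=\Gamma(t)-\Gamma^0$ be the difference of the Levi-Civita connections. By (3.2),
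$$\partial_tg=\Lambda*\Lambda,\qquad\partial_tB=\Lambda*\nabla\Lambda,\qquad\partial_t\Xi=\Lambda*\nabla\Lambda .$$
So (5.3) shows that $g$ is comparable to $g^0$ and
$$|g-g^0|\lesssim N^{-1},\qquad|B|+|\Xi|\lesssim1 .$$
Moreover $\partial_t\nabla^0B=\nabla\partial_tB+\Xi*\partial_tB=O(N^2b^2)$, so $|\nabla^0B|\lesssim N$. It follows that
$$|\nabla\omega-\nabla^0\omega|\lesssim|\omega|,\qquad|\nabla^2\omega-(\nabla^0)^2\omega|\lesssim|\nabla\omega|+N|\omega|,$$
and hence
$$|(\Delta-\Delta^0)\omega|\lesssim N^{-1}|\nabla^2\omega|+|\nabla\omega|+N|\omega| .$$
Together with (3.5) and (5.3), these bounds give
$$\sup_I\|(\nabla^0)^i\omega\|_2\lesssim N^iX\ \ (i\le2),\qquad\|(\partial_t-J\Delta^0)\omega\|_{L^1(I;L^2)}\lesssim X. \tag{5.4}$$

*Step 3: coordinates.* We use the harmonic radius theorem ([An]; see [He, Theorem 1.2]). It states that bounded curvature and a lower bound on the injectivity radius give harmonic coordinates on balls of uniform radius. In these coordinates the metric is uniformly elliptic and uniformly bounded in $C^{1,\alpha}$, for any fixed $\alpha<1$.

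Apply this using (BG) and $|\Lambda(t_0)|\le K_0^{-1}$. After a linear normalization and a dilation, we obtain the following for large $K_0$. Every point of $(M,g^0)$ is the centre of a harmonic chart on the Euclidean ball $\{|x|<4\}$, in which $\|(g^0)^{ij}-\delta^{ij}\|_{C^{1,1-\eta}}$ is as small as we wish.

Take the charts centred at a maximal $\frac12$-separated set $\{x_\ell\}$. Their unit balls cover $M$. The charts have bounded overlap by volume comparison.

In each chart, transport a unit normal $\nu$ from the centre along coordinate rays using $\nabla^0$. Then $\nabla^0_i\nu=A_iJ\nu$, where
$$A_i(x)=\int_0^1\tau x^j\,\Omega_{ji}(\tau x)\,d\tau,\qquad\Omega=dA=\Lambda(t_0)*\Lambda(t_0).$$
By (5.3), $|A|\lesssim1$ and $|\partial A|\lesssim N$. Write $\omega=z_\ell\nu$, identifying $J$ with $i$. Because the coordinates are harmonic,
$$\Delta^0\omega=\Big((g^0)^{ij}\partial_i\partial_jz_\ell+O(|\partial z_\ell|+N|z_\ell|)\Big)\nu. \tag{5.5}$$

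*Step 4: conclusion.* Choose a cutoff $\chi$ equal to $1$ on $|x|\le1$ and supported in $|x|<2$. Choose $\tilde\chi$ equal to $1$ on $|x|\le2$ and supported in $|x|<3$. Place all the charts in one copy of $\mathbb R^d$, translating the $\ell$-th by $10\ell e_1$. With the correspondingly translated cutoffs, set
$$v=\sum_\ell\chi_\ell z_\ell,\qquad a^{ij}=\delta^{ij}+\sum_\ell\tilde\chi_\ell\big((g^0_\ell)^{ij}-\delta^{ij}\big).$$
For large $K_0$ we have $\|a-I\|_{C^{1,1-\eta}}\le c_1$. By (5.4), (5.5), bounded overlap and $|I|\le1/N$, the bracket in Lemma 5.1 is $O(X)$. Since $\|\omega(t)\|_q\lesssim\|v(t)\|_q$, this proves (5.2). ∎

## 6. A uniform lifespan

Fix $\sigma>r$. Let $S_j=\mathbf 1_{[0,2^j]}(\sqrt{1-\bar\Delta})$, so that $S_{-1}=0$. Call $f$ *band-limited* if $f=S_nf$ for some $n$. For $f\in H^\sigma$ and $j\geq 0$ put
$$c_j=c_j(f)=2^{-j}+\sum_{i\ge0}2^{-|i-j|}\|(S_i-S_{i-1})f\|_{H^\sigma}.$$
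The map $f\mapsto(c_j)$ is Lipschitz from $H^\sigma$ to $\ell^2$. For $k\ge\sigma+1$,
$$\|(S_{j+1}-S_j)f\|_2\lesssim2^{-j\sigma}c_j,\qquad1+\|S_{j+1}f\|_{H^k}\lesssim_k2^{j(k-\sigma)}c_j. \tag{6.1}$$

Conversely, suppose $\|z_j\|_2\lesssim2^{-j\sigma}c_j$ and $\|z_j\|_{H^k}\lesssim2^{j(k-\sigma)}c_j$. Then $\|(S_i-S_{i-1})z_j\|_{H^\sigma}\lesssim2^{-|i-j|}c_j$, so
$$\Big\|\sum_{j\ge n}z_j\Big\|_{H^\sigma}\lesssim\Big(\sum_{j\ge n}c_j^2\Big)^{1/2}. \tag{6.2}$$

**Proposition 6.1.** Given $R$ and $\rho$, put $\rho'=\frac{1+\rho}2$. There are $T\in(0,1]$ and $C$ such that every band-limited $f\in D^\sigma(R,\rho)$ generates a smooth solution on $[0,T]$ with values in $D^\sigma(C,\rho')$ and $\|u\|_{L^2C^2}\le1$. These solutions satisfy, for integers $k>r$,
$$\|u\|_{L^\infty H^k}\le C_k(1+\|f\|_{H^k}),\qquad\|u-\tilde u\|_{L^\infty L^2}\le C\|f-\tilde f\|_2. \tag{6.3}$$

*Proof.* Choose $\delta\in(0,1]$ such that $\|z\|_{H^r}\le2\delta$ implies $\kappa\|z\|_\infty\le\rho'-\rho$. Choose $j_0\ge 0$ with $2^{-j_0(\sigma-r)}R\le\delta$, and $n>j_0$ with $f=S_nf$. For $h=j+\theta$, where $j_0\le j<n$ and $0\le\theta\le1$, let
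$$f^h=(1-\theta)S_jf+\theta S_{j+1}f .$$
Then $\|f^h-f\|_{H^r}\le\delta$ and $f^n=f$. Let $u^h$ be the smooth solution with data $f^h$.

Suppose that all the $u^h$ exist on $[0,T']$, with $T'\le1$, and satisfy
$$\|u^h-f^h\|_{L^\infty H^r}\le\delta,\qquad\|u^h\|_{L^2C^2}\le1. \tag{6.4}$$
Then $u^h(t)\in D^r(R+2,\rho')$. We improve (6.4), with constants independent of $n$, $h$ and $T'$.

*Sobolev bounds.* Lemma 3.1 and (6.1) give
$$\|u^h\|_{L^\infty H^k}\lesssim_k2^{j(k-\sigma)}c_j\qquad(k\ge\sigma+1). \tag{6.5}$$
By Lemma 4.2, $w^h=\partial_hu^h$ solves the linearized equation with data $(S_{j+1}-S_j)f$. Applying (3.6) and integrating in $h$ gives $\|u^h-u^j\|_{L^\infty L^2}\lesssim2^{-j\sigma}c_j$. Now write
$$u^h=u^{j_0}+\sum_{j_0\le i<j}(u^{i+1}-u^i)+(u^h-u^j). \tag{6.6}$$
By (6.2), $\|u^h\|_{L^\infty H^\sigma}\lesssim1$. Lemma 2.2(iii) gives $\|u^h(t)-f^h\|_2\lesssim t$. Interpolating,
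$$\|u^h-f^h\|_{L^\infty H^r}\lesssim(T')^{1-r/\sigma}. \tag{6.7}$$

*Spacetime bounds.* Since $\sigma>2+\frac d2-\frac12$, we can choose $p>2$ close to $2$ and $\eta>0$ small so that
$$\gamma:=\sigma-(1+\eta)\Big(2+\frac d2-\frac1p+\eta\Big)>0 .$$
Put $N=2^{(1+\eta)j}$ and fix an integer $m\ge\max(\sigma+1,(d+3)/\eta)$. By (6.5) and Sobolev embedding,
$$\|u^h\|_{L^\infty C^{m+2}}\lesssim2^{j(m+2+d)}\le2^{-j}N^m. \tag{6.8}$$

Apply (2.1) to $\bar\nabla^2u^h$ with $q=\infty$ and $k=m$. This gives $\|u^h\|_{C^{2+i}}\lesssim N^i(1+\|u^h\|_{C^2})$ for $i=1,2$. By Lemma 2.2(i), the function $b$ associated with $u^h$ satisfies $b\lesssim1+\|u^h\|_{C^2}$. Hence $\int_0^{T'}b^2\lesssim1$.

At time zero, for $i\le2$, we have $\|f^h\|_{C^{1+i}}\lesssim N^i$ and $\|w^h(0)\|_{H^i}\lesssim N^i2^{-j\sigma}$. By (2.2), $\|\pi w^h(0)\|_{2,N}\lesssim2^{-j\sigma}$. Proposition 5.2 and integration in $h$ now yield
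$$\|u^h-u^j\|_{L^pL^q}\lesssim N^{1/p+\eta}2^{-j\sigma}.$$
Use (2.1) again, together with (6.8) and the identity $\frac dq+\frac1p=\frac d2-\frac1p$:
$$\|u^h-u^j\|_{L^pC^2}\lesssim N^{2+\frac dq+\frac1p+\eta}2^{-j\sigma}+2^{-j}=2^{-\gamma j}+2^{-j}.$$
Summing in (6.6) gives $\|u^h\|_{L^pC^2}\lesssim1$. Therefore
$$\|u^h\|_{L^2C^2}\lesssim(T')^{\frac12-\frac1p}. \tag{6.9}$$

*Closing the argument.* Choose $T$ so that, for $T'\le T$, the bounds (6.7) and (6.9) improve (6.4) by a factor of two. This $T$ is independent of $n$.

By Lemma 4.1, (6.4) holds for some $T'>0$. Whenever it holds, (6.5) and Lemma 4.1 extend all the $u^h$ by a fixed time, with bounds in every $H^k$. This time and these bounds depend on $n$, but not on $h$ or $T'$. So the quantities in (6.4) are continuous in $T'$ uniformly in $h$, and (6.4) holds up to time $T$.

The first bound in (6.3) is Lemma 3.1. For the second, note that the band-limited elements of $D^\sigma(R,\rho)$ form a convex set. Apply Lemma 4.2 and (3.6) along the segment from $f$ to $\tilde f$. ∎

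## 7. Proof of Theorem 1

**Lemma 7.1.** Let $\mathcal D\subset H^\sigma$ be bounded. Let $\Psi$ map $\{S_jf:f\in\mathcal D,\ j\ge j_1\}$ into $C(I;H^\infty)$ and satisfy the two bounds (6.3). Then $\Psi(S_jf)$ converges in $C(I;H^\sigma)$, uniformly for $f$ in compact subsets of $\mathcal D$. The limit is a bounded continuous function of $f\in\mathcal D$, and it satisfies the $L^2$ Lipschitz bound.

*Proof.* By (6.1) and (6.3), estimate (6.2) applies to $z_j=\Psi(S_{j+1}f)-\Psi(S_jf)$. This gives convergence and boundedness. The tails $\sum_{j\ge n}c_j(f)^2$ tend to zero uniformly on compact sets. Each map $f\mapsto\Psi(S_nf)$ is continuous into $C(I;H^\sigma)$, by interpolating the two bounds in (6.3). Hence the limit is continuous. The Lipschitz bound passes to the limit. ∎

Reversing the orientation of $M$ reverses time, so we consider only $t\ge0$.

**Parts (a), (c) and (d).** For $j\ge j_1(R,\rho)$, $S_j$ maps $D^\sigma(R,\rho)$ into $D^\sigma(R,\frac{1+\rho}2)$. Apply Proposition 6.1 on the latter set. Lemma 7.1 then defines
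$$\Psi_tu_0=\lim_{j\to\infty}\Psi_tS_ju_0,$$
where $\Psi_t$ on the right is the smooth flow. The limit solves (1.2) by Lemma 2.2(iii). Fatou's lemma gives $\|u\|_{L^2W^{2,\infty}}\le1$, and (1.3) follows from (2.2). This proves (a) and (c).

Since (6.3) holds for all large $k$ on the same time interval, Lemma 7.1 with $\sigma'$ in place of $\sigma$ proves (d). In particular, $H^\infty$ data give smooth solutions.

**Part (b).** Let $v$ be a solution as in (b). By Lemma 2.2(iii) it is Lipschitz in $L^2$. It is therefore continuous in $H^r$, and then $C^1$ in $L^2$. Its values lie in some set $\mathcal D=D^\sigma(R,\rho)$.

Let $\mathcal D'=D^\sigma(C,\rho')\supset\mathcal D$ contain the solutions constructed above from $\mathcal D$, together with their approximations. Let $T'$ be an existence time for both $\mathcal D$ and $\mathcal D'$. For $f\in\mathcal D$ and $t+\delta\le T'$,
$$\Psi_{t+\delta}f=\Psi_t\Psi_\delta f .$$
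Indeed, this holds for $S_jf$ by Lemma 4.2, and it passes to the limit by the Lipschitz bound on $\mathcal D'$.

Fix $t\in I\cap[0,T']$ and put $\varphi(\tau)=\Psi_{t-\tau}v(\tau)$ for $0\le\tau\le t$. The semigroup identity and the Lipschitz bound give
$$\|\varphi(\tau+\delta)-\varphi(\tau)\|_2\le C\|v(\tau+\delta)-\Psi_\delta v(\tau)\|_2 .$$
The right side is $O(\delta)$ uniformly in $\tau$. It is also $o(\delta)$, because both curves start at $v(\tau)$ with $L^2$ derivative $G(v(\tau))$. So $\varphi$ is Lipschitz with zero right derivative, and is constant. Thus $v(t)=\Psi_tv(0)$. Iterating in steps of length $T'$ proves (b). ∎

## 8. Proof of Theorem 2

**The reference immersion.** Put $\sigma=s+2$. Let $\Phi=\chi(\delta\sqrt{-\Delta_{g_*}})F_0$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$, and put $v_0=F_0-\Phi\in H^\sigma$. Since $\sigma-\frac32>\frac d2$, Sobolev embedding gives
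$$\|v_0\|_\infty\lesssim\delta^{3/2},\qquad\|dv_0\|_\infty\lesssim\delta^{1/2},\qquad\|D^2\Phi\|_\infty\lesssim\delta^{-1/2}.$$
Also $\|D^2\Phi\|_{H^k}\lesssim_k\delta^{-k}$. For small $\delta$, $\Phi$ is therefore a reference immersion with $\bar g\approx g_*$ and $\kappa\le K:=C\delta^{-1/2}$.

Let $\epsilon_0=\epsilon_0(d)$ be small. Fix $\delta$, depending only on the quantities in the theorem, so that $K\|v_0\|_\infty+\|dv_0\|_\infty\le\epsilon_0/4$ in the metric $\bar g$. The Sobolev norms of $\bar g$ and $g_*$ are then equivalent with controlled constants. Consider the convex set
$$\mathcal V=\{v\in H^\sigma(M;\mathbb R^{d+2}):\ \|v\|_{H^\sigma}\le\|v_0\|_{H^\sigma}+1,\ \ K\|v\|_\infty+\|dv\|_\infty\le\epsilon_0\}.$$

**The reparametrization.** For $x\in M$ and $|y|\le2\epsilon_0/K$, consider the function $z\mapsto\frac12|\Phi(x)+y-\Phi(z)|^2$ on the geodesic ball $B(x,\frac1{4K})$. This ball is convex by (BG). The Hessian is at least $\frac12\bar g$, and the gradient at $x$ has length at most $|y|$.

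So there is a unique critical point $\Pi(x,y)$. It is a minimum and lies within distance $2|y|$ of $x$. By the implicit function theorem, $\Pi$ is smooth, with uniformly bounded derivatives in normal coordinates.

For $v\in\mathcal V$ set
$$\psi(x)=\Pi(x,v(x)),\qquad n(x)=\Phi(x)+v(x)-\Phi(\psi(x))\in E_{\psi(x)} .$$
Then $|n|\le|v|$. Differentiating and projecting onto the tangent plane at $\psi(x)$ gives
$$d\Phi\,(I-\mathsf S_n)\,d\psi=(d\Phi+dv)^\top .$$
The tangent planes at $x$ and $\psi(x)$ make an angle $O(\epsilon_0)$, so $\frac12|X|\le|d\psi(X)|\le2|X|$. By completeness, $\psi$ is a covering map. It is homotopic to the identity through the local diffeomorphisms $\Pi(x,\theta v(x))$. Hence it is an orientation-preserving diffeomorphism.

Put $\mathcal G(v)=n\circ\psi^{-1}$. Then $\Phi+v=(\Phi+\mathcal G(v))\circ\psi$ and $\kappa\|\mathcal G(v)\|_\infty\le\epsilon_0\le\frac12$.

**Regularity.** Let $v\in\mathcal V\cap H^\infty$, $u=\mathcal G(v)$ and $W=(v,dv)$. Both $d\psi$ and $U\circ\psi$ are smooth functions of $(x,W)$ with bounded derivatives, and the latter vanishes when $W=0$. The chain rule gives
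$$|\bar\nabla^mU|\circ\psi\lesssim|W|+\sum_{\ell\ge1,\ j_i\ge1,\ \sum j_i\le m}|\bar\nabla^{j_1}W|\cdots|\bar\nabla^{j_\ell}W| .$$
By Lemma 2.1, $\|\mathcal G(v)\|_{H^k}\lesssim1+\|v\|_{H^k}$ for integers $k>r$.

Along a smooth family we have $(\pi\,\partial_\theta u)\circ\psi=(\partial_\theta v)^\perp$. Integrating along segments shows that $\mathcal G$ is $L^2$-Lipschitz on $\mathcal V\cap H^\infty$.

Let $\mathcal D$ be defined like $\mathcal V$, with $\epsilon_0/2$ in place of $\epsilon_0$. Lemma 7.1 applies to $\mathcal G$ on $\mathcal D$, with $S_j$ acting on $\mathbb R^{d+2}$-valued functions. Since $S_jv\to v$ in $C^1$, the limit of $\mathcal G(S_jv)$ is $\mathcal G(v)$. So $\mathcal G:\mathcal D\to H^\sigma$ is bounded and continuous, and $\mathcal D$ is a neighbourhood of $v_0$. Theorem 1 now applies to $u_0=\mathcal G(v_0)$.

**Other parametrizations.** Let $F=\Phi+v(t)$ be a solution as in the last sentence of the theorem. For small $t$ we have $v(t)\in\mathcal D$. Put $u_j=\mathcal G(S_jv)$. With $\mathcal R$ as in Lemma 3.2,
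$$\big(\pi_{u_j}(\partial_tu_j-G(u_j))\big)\circ\psi_j=\mathcal R(\Phi+S_jv)\to0\quad\text{in }C_tL^2 .$$
Also $u_j\to\mathcal G(v)$ in $C_tH^\sigma$. Hence $\mathcal G(v)$ solves (1.2), and Theorem 1(b) applies. ∎

## 9. Proof of Theorem 3

The normal bundle of the sphere has the parallel frame $\nu_1=x$, $\nu_2=J\nu_1=\pm e_{d+2}$. The sphere translates: $u_*=-td\,\nu_2$ solves (1.2). Fix $T_0\le1$ with $\kappa dT_0\le\frac14$.

The map $G$ is unchanged when a constant multiple of $\nu_2$ is added to $u$. By (3.5), the linearization along $u_*$ is
$$\mathcal L(w_1,w_2)=\big(-\bar\Delta w_2,\ (\bar\Delta+d)w_1\big).$$
As a function of $(u,\bar\nabla u,\bar\nabla^2u)$, $G$ is invariant under the action of $O(d)$ on the tangent space. So it is even in $\bar\nabla u$, and for $\|z\|_{C^1}$ small,
$$|G(z)-G(0)-\mathcal Lz|\lesssim|z|^2+|\bar\nabla z|^2+(|z|+|\bar\nabla z|^2)|\bar\nabla^2z|. \tag{9.1}$$

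Put $a=\frac{d-1}2=r-2$. For a large integer $N$ define
$$[f]=\sum_{i\le2}N^{-i}|\bar\nabla^if|,\qquad\|f\|_X=\|[f]\|_{L^\infty L^2}+N^{-a}\|[f]\|_{L^2L^\infty}.$$
Let $Z$ be the $L^2$-normalized zonal harmonic of degree $N$, and let $\vartheta$ be the distance to the nearer pole. The classical bounds for Jacobi polynomials [Sz, §7.32], with elliptic estimates at scale $1/N$, give
$$\|Z\|_\infty\approx N^a,\qquad[Z]\lesssim N^a(1+N\vartheta)^{-a}. \tag{9.2}$$

Fix $A\ge1$ and let $\ell=Ae^{t\mathcal L}(Z\nu_1)=A\zeta(t)Z$, where $\zeta(t)\in\mathbb R^2$. With $\mu=N(N+d-1)$, the quantity $(\mu-d)\zeta_1^2+\mu\zeta_2^2$ is conserved. So $|\zeta|\approx1$.

Write the smooth solution with data $AN^{-r}Z\nu_1$ as
$$u=u_*+z,\qquad z=N^{-r}(\ell+e),\qquad e(0)=0 .$$
Implicit constants below may depend on $A$. Suppose that on $[0,T']\subset[0,T_0]$,
$$\|e\|_X\le N^{-1/4},\qquad\|e\|_{L^\infty H^r}\le N^r. \tag{9.3}$$
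Then $\|z\|_{H^r}\lesssim1$ and $\|z\|_2\lesssim N^{-r}$, so $\|z\|_{C^1}\to0$ as $N\to\infty$. Also $\|u\|_{L^2C^2}\lesssim1$. Lemma 3.1 therefore gives $\|e\|_{L^\infty H^k}\lesssim_kN^k$ for integers $k>r$.

By (9.1), the source $Q=\partial_te-\mathcal Le$ satisfies
$$|Q|\lesssim N^{-a}\big([\ell]^2+[e]^2\big)+N^{-2a}\big([\ell]^3+[e]^3\big).$$
By (9.2), the terms involving $\ell$ are $O(N^a(1+N\vartheta)^{1-d})$. Integrating,
$$\|Q\|_{L^1L^2}\lesssim N^{-1/2}\log N+\|e\|_X^2+\|e\|_X^3\lesssim N^{-1/2}\log N .$$

Take $2^j\approx N^{1+\eta}$. The projection $S_j$ commutes with $\mathcal L$. Apply (3.6) and Proposition 5.2 to $u_*$, followed by Bernstein's inequality on the sphere. If $\eta$ and $p-2$ are small, this gives
$$\|e^{t\mathcal L}S_jf\|_X\lesssim N^{1/10}\|f\|_2 .$$
Duhamel's formula yields $\|S_je\|_X\lesssim N^{-1/3}$. The $H^k$ bound with $k$ large gives $\|(1-S_j)e\|_X\lesssim N^{-1}$. Thus $\|e\|_X\lesssim N^{-1/3}$, and interpolation gives $\|e\|_{L^\infty H^r}=o(N^r)$.

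For large $N$ this improves (9.3). By Lemma 4.1 and continuity, the solution exists and satisfies (9.3) on $[0,T_0]$.

Now $\|N^{-r}e\|_{L^2C^2}\to0$, while $\|N^{-r}\bar\nabla^2\ell(t)\|_\infty\ge cA$ for all $t$. By (2.2), $|\Lambda|\ge c|\bar\nabla^2u|-C$. Here $c$ and $C$ depend only on $d$, because $\|z\|_{C^1}\to0$. Hence, for $N$ sufficiently large in terms of $A$,
$$\|\Lambda\|_{L^2([0,T];L^\infty)}\ge(c^2A-C)\sqrt T-1\qquad(0<T\le T_0).$$
The data have $H^\sigma$ norm $O(AN^{\sigma-r})$, with a constant independent of $A$. Take $A=n$ and $N\ge e^n$ sufficiently large. ∎
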